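\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ach}{arccosh}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Hamiltonian and arbitrary actions for periodic dNLS]
{Hamiltonian and arbitrary action variables for periodic dNLS: sharp estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(A)$ be the nonlinear part of the Hamiltonian of the defocusing NLS
equation on the circle, as a function of the actions. Korotyaev estimated
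$U(A)-\|A\|_2^2$ and $\pa U(A)-2A$ for actions that are small in $\ell^1$.
We remove the smallness condition and find the optimal constants. For all
$A\in\ell^2_+$ the sequence $\pa U(A)-2A$ is nonnegative and weakly majorized
by $(A_n^2)$. Hence $\|\pa U(A)-2A\|_p\le\|A\|_{2p}^2$ for $1\le p\le\infty$,
and $0\le U(A)-\|A\|_2^2\le\frac13\|A\|_3^3$. We also find the least function
$\Phi$ with $U(A)\le\sum\Phi(A_n)$, and prove the polynomial bound in $\|A\|_2$
conjectured by Kuksin, with the optimal exponent $8/3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the defocusing nonlinear Schr\"odinger equation (dNLS)
\[
i\psi_t=-\psi_{xx}+2|\psi|^2\psi,\qquad \psi(\cdot,0)=q,\qquad x\in\R/\Z .
\]
Its Hamiltonian and its mass are
\[
H(q)=\int_0^1(|q'|^2+|q|^4)\,dx,\qquad H_0(q)=\int_0^1|q|^2dx .
\]
There are global action-angle variables $A_n\ge0$, $\phi_n$, $n\in\Z$, see
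\cite{MV}, \cite{GK}, and by \cite{K1}
\begin{equation}\label{HU}
H_0=\sum_nA_n,\qquad H=\sum_n(2\pi n)^2A_n+2H_0^2-U(A).
\end{equation}
The only term which is not explicit in the actions is $U$; it is given by
\eqref{AV} below. We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z)$,
$\ell^p_+$ for its cone of nonnegative sequences, $\pa_n=\pa/\pa A_n$ and
$\pa=(\pa_n)_{n\in\Z}$.

The main theorem of Korotyaev's paper \cite{K2} states that, if
$\|A\|_1\le\frac1{64}$, then
\begin{equation}\label{old}
\big|U(A)-\|A\|_2^2\big|\le4\pi\sqrt3\,\|A\|_2^3,\qquad
\|\pa U(A)-2A\|_2\le11\pi^2\|A\|_\infty\|A\|_2 .
\end{equation}
For actions of arbitrary size that paper gives
\begin{equation}\label{old2}
\tfrac\pi6\|A\|_2^2\le U(A)\le
\tfrac{2\pi}3\max\big\{2,\cosh\tfrac\pi2\|A\|_\infty\big\}^{1/2}\|A\|_2^2 ,
\end{equation}
and it records Kuksin's conjecture that there is a bound by a polynomial in
$\|A\|_2$.

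We shall see that $U$ extends continuously from $\ell^1_+$ to $\ell^2_+$, and
we keep the letter $U$ for the extension. Define $\Phi$ on $[0,\infty)$ by
\begin{equation}\label{Phi}
\Phi(0)=\Phi'(0)=0,\qquad
\Phi''(\tau)=\frac{2\tau}{1-e^{-\tau}}=2\tau+\frac{2\tau}{e^\tau-1}.
\end{equation}
Then $\max\{2,2\tau\}\le\Phi''(\tau)\le2+2\tau$. Our first result concerns the
Hamiltonian.

\begin{theorem}\label{T1}
For every $A\in\ell^2_+$,
\begin{gather}
\|A\|_2^2\le U(A)\le\sum_n\Phi(A_n)\le\|A\|_2^2+\tfrac13\|A\|_3^3,\label{U1}\\
U(A)\le\|A\|_2^2+\|A\|_2^{8/3}.\label{U2}
\end{gather}
The lower bound is attained if only one action is nonzero. The function $\Phi$
cannot be decreased at any point, and neither the constant $\frac13$ nor the
exponent $\frac83$ can be lowered.
\end{theorem}

\noindent{\bf Remark.} 1) The other terms in \eqref{HU} are unbounded on balls
of $\ell^2_+$, so Kuksin's conjecture is a statement about $U$. It is settled by
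\eqref{U2}. We do not claim that the coefficient of $\|A\|_2^{8/3}$ is optimal.

2) For KdV, the extension of the nonlinear part of the Hamiltonian to $\ell^2_+$
is due to Korotyaev and Kuksin \cite{KKu}. They prove an exponential upper bound
and conjecture a polynomial one. Polynomial estimates between Sobolev norms and
weighted $\ell^1$ norms of the dNLS actions are given in \cite{K1}, \cite{Mo1}.

\medskip
The angles $\phi_n$ rotate with the frequencies
\[
\Omega_n=\pa_nH=(2\pi n)^2+4H_0-\om_n,\qquad \om_n=\pa_nU .
\]
Our main result describes $\om=(\om_n)_{n\in\Z}$ on the whole cone.

\begin{theorem}\label{T2}
The function $U$ is differentiable on $\ell^2_+$, and $\om:\ell^2_+\to\ell^2$ is
Lipschitz on each set $\{\|A\|_\infty\le a\}$. Every $\om_n$ is nondecreasing in
every action. For all $A\in\ell^2_+$ we have $\om_n(A)\ge2A_n$, and
\begin{equation}\label{maj}
\sum_nF\big(\om_n(A)-2A_n\big)\le\sum_nF(A_n^2)
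\end{equation}
for every convex nondecreasing $F$ on $[0,\infty)$ with $F(0)=0$. In particular,
\begin{equation}\label{lp}
\|\pa U(A)-2A\|_p\le\|A\|_{2p}^2\le\|A\|_\infty\|A\|_p,\qquad1\le p\le\infty .
\end{equation}
For no $p$ and no $C<1$ is the left side bounded by $C\|A\|_\infty\|A\|_p$ for
all $A$.
\end{theorem}

\noindent{\bf Remark.} 1) Thus both estimates \eqref{old} hold on all of
$\ell^2_+$, with $\frac13$ and $1$ in place of $4\pi\sqrt3$ and $11\pi^2$, and
with smaller norms on the right.

2) Asymptotics of $\Omega_n$ as $|n|\to\infty$ are obtained in \cite{KST}.
Molnar \cite{Mo2} and Kappeler and Molnar \cite{KM} continue the Birkhoff
coordinates and renormalized frequencies of the dNLS hierarchy to
Fourier--Lebesgue spaces, with asymptotics that are locally uniform in the
potential. Analyticity and convexity in the KdV case are studied in \cite{KKu},
\cite{KMMT}, \cite{Hu}. We know of no earlier bound of the type \eqref{lp} that
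is uniform on the whole cone.

3) By \eqref{lp} with $p=\frac32$, the function $U(A)-\|A\|_2^2$ extends to
$\ell^3_+$ and is Lipschitz on bounded sets there. For KdV, the existence of an
extension of this kind is asked about in \cite{KKu}.

4) It is natural to ask whether $A_n^2$ in \eqref{maj} can be replaced by the
smaller quantity $\Phi'(A_n)-2A_n$. We do not prove this.

\medskip
The paper is organized as follows. As in \cite{K2}, we work with the
quasimomentum, which maps the half-plane onto a comb, and with its L\"owner type
equation. Section 2 collects its properties and two estimates for a single gap.
The extremal comb has teeth of equal height, so in Sections 3 and 4 we study
periodic combs. In Section 3 we write $U$ as an integral over $\tau$ of the total
action of $e^{-\tau/2}\Delta$, where $\Delta$ is the Lyapunov function. In
Section 4 we show that the $\om_n$ are monotone, and we bound their sum from
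above and each of them from below. In Section 5 these bounds are applied to the
solution of an obstacle problem, and the period is sent to infinity.

\section{Preliminaries}

For a bounded sequence $h=(h_n)_{n\in\Z}$ of heights $h_n\ge0$, let
\[
K(h)=\C_+\setminus\bigcup_n[\pi n,\pi n+ih_n],\qquad b_n=2\log\cosh h_n\le2h_n .
\]
The quasimomentum $k(z)=u+iv$, $z=x+iy$, is the conformal map of $\C_+$ onto
$K(h)$ with $k(iy)\sim iy$ as $y\to\infty$. It is unique up to a real translation
of $z$, and continuous up to $\R$. The next lemma is known, see \cite{MO},
\cite{KK1}, \cite{EY} and \cite[Section 2]{K2}.

\begin{lemma}\label{comb}
i) The function $\Delta=\cos k$ is real entire. The gap $g_n=(z_n^-,z_n^+)$ is
mapped onto the $n$-th cut, and there $u=\pi n$ and $\cosh v=(-1)^n\Delta$. On
the rest of $\R$ (the bands) $v=0$. The zeros of $\Delta'$ are simple; they are
the points $z_n\in[z_n^-,z_n^+]$ with $v(z_n)=h_n$. If $h_n>0$, then
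\[
\nu_n:=-1/v''(z_n)=\sinh h_n/|\Delta''(z_n)| .
\]
Conversely, a nonconstant real entire function with only real $\pm1$-points is
the cosine of a conformal map onto a comb.

ii) $v(z)-y$ is the Poisson integral of $v|_\R$, so that
$0\le v-y\le\|h\|_\infty$.

iii) With $s_n(x)=|(x-z_n^-)(x-z_n^+)|^{1/2}$ we have
\begin{equation}\label{Y}
v(x)=s_n(x)\Big(1+\frac1\pi\int_{\R\setminus g_n}
\frac{v(t)\,dt}{|t-x|\,s_n(t)}\Big),\quad x\in g_n;
\qquad\text{hence } |g_n|\le2h_n .
\end{equation}
\end{lemma}

The Lyapunov function of the Zakharov--Shabat operator with a potential
$q\in L^2$ is of this form with $h\in\ell^2_+$, and (see \cite{K1}, \cite{K2})
\begin{equation}\label{AV}
A_n=\frac2\pi\int_{g_n}v\,dx,\qquad U=\sum_nV_n,\qquad
V_n=\frac8{3\pi}\int_{g_n}v^3dx .
\end{equation}
We define $A_n$ and $V_n$ by these formulas for every bounded $h$. Then
\begin{equation}\label{triv}
A_n\le\tfrac4\pi h_n^2,\qquad V_n\le\tfrac43h_n^2A_n .
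\end{equation}
If only $h_n$ is nonzero, the graph of $v$ is a semicircle, $A_n=h_n^2$ and
$U=A_n^2$.

Let $f$ be bounded on $\R$ and smooth near $x_0$, with $f'(x_0)=0$. We put
\[
\Lambda f(x_0)=\frac1\pi\int_\R\frac{f(x_0)-f(x)}{(x-x_0)^2}\,dx
=\frac1\pi\int_\R\frac{f'(x)\,dx}{x_0-x},
\]
the second form being valid for locally absolutely continuous $f$. This is minus
the $y$-derivative at $x_0$ of the Poisson integral of $f$. Since $v_y=u_x=0$ on
the gaps, Lemma \ref{comb} ii) gives
\begin{equation}\label{Lv}
\Lambda v(z_j)=1\qquad\text{if } h_j>0 .
\end{equation}

\begin{lemma}\label{fin}
The map $h\mapsto A$ is a homeomorphism of $\ell^2_+$ onto $\ell^1_+$, with
$\|h\|_\infty^2\le\|A\|_1$, and $U$ is continuous on $\ell^1_+$. For finite
$I\subset\Z$, the function $U$ is real analytic on the closed octant
$[0,\infty)^I$. In the interior of the octant, $(\om_n)_{n\in I}$ is the only
solution of
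\begin{equation}\label{sys}
\Lambda\Big(\sum_n\om_nv\one_{g_n}-\tfrac43v^3\Big)(z_j)=0,\qquad j\in I .
\end{equation}
\end{lemma}

\begin{proof}
We use \cite[Section 3 and Lemma 4.1]{K2}, which are based on \cite{KK2}. They
contain the bound $h_n^2\le H_0$. They also state that, for heights of either
sign, $A_n$ and $V_n$ are real analytic on $\ell^2$ and even in each $h_j$, and
that $h\mapsto(A_n^{1/2}\operatorname{sign}h_n)$ is a real analytic isomorphism
of $\ell^2$. With \eqref{triv} this gives the assertions on continuity and
analyticity. The derivatives computed there are
$\pa A_n/\pa h_j=2\nu_j\Lambda(v\one_{g_n})(z_j)$ and
$\pa V_n/\pa h_j=\frac83\nu_j\Lambda(v^3\one_{g_n})(z_j)$. So \eqref{sys} is the
chain rule. Its matrix has negative off-diagonal entries and, by \eqref{Lv}, row
sums $1$. Hence it is invertible.
\end{proof}

\begin{lemma}\label{conv}
Let $h^N\to h$ coordinatewise, with $\sup_N\|h^N\|_\infty<\infty$. After real
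translations of $z$, we have $\Delta^N\to\Delta$ locally uniformly in $\C$, and
$z_n^N\to z_n$, $A_n^N\to A_n$, $V_n^N\to V_n$ for each $n$.
\end{lemma}

\begin{proof}
The inverse maps $z^N(k)$ extend by reflection to the strips
$\pi l<\Re k<\pi(l+1)$, and $\Im(z^N(k)-k)$ is bounded uniformly in $k$ and $N$.
Normalize them by $z^N(\pi/2)=z(\pi/2)$. They form a normal family. By
Carath\'eodory's kernel theorem each limit function maps $K(h)$ conformally onto
$\C_+$, and by the bound and the normalization it equals $z(k)$. Thus $k^N\to k$
in $\C_+$. Since $|\Delta^N|\le\cosh(|y|+\|h^N\|_\infty)$, Vitali's theorem gives
$\Delta^N\to\Delta$ in $\C$. The points $z^N(\pi n\pm\pi/2)$, which separate
$g_n^N$ from the other gaps, also converge. The remaining assertions follow.
\end{proof}

Put $\ach^+t=\ach\max\{t,1\}$. For $\tau\ge0$ and $h_n>0$ we define
\[
f_\tau(t)=\ach^+(e^{-\tau/2}\cosh t),\quad
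A_n^\tau=\frac2\pi\int_{g_n}f_\tau(v)\,dx,\quad
m_n=\frac1\pi\int_{g_n}\coth v\,dx .
\]
So $A_n^\tau$ is the action computed from $e^{-\tau/2}\Delta$. It vanishes for
$\tau\ge b_n$, and $m_n=-\pa_\tau A_n^\tau|_{\tau=0}$. If $x_-(t)<x_+(t)$ are the
points of $g_n$ where $v=t$, then
\begin{equation}\label{mu}
\mu_n:=\Lambda(v\one_{g_n})(z_n)=\frac1\pi\int_0^{h_n}
\Big(\frac1{x_+(t)-z_n}+\frac1{z_n-x_-(t)}\Big)dt .
\end{equation}

\begin{lemma}\label{loc}
If $h_n>0$, then
\begin{equation}\label{loc1}
\nu_n\mu_n^2\le\frac{h_n^2}{2\tanh(h_n/2)},\qquad
A_n-A_n^\tau\le4(e^{\tau/4}-1)\,m_n\quad(\tau\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Let $C=\cosh h_n$. The function $s=(C-\cos(k-\pi n))^{1/2}$ maps
$K(h)\cap\{|u-\pi n|<\pi\}$ conformally onto $\C_+$. Therefore $X(s)=z-z_n$ maps
$\C_+$ into $\C_+$. It is real and analytic on $J=(-\sqrt{C-1},\sqrt{C-1})$, and
\[
x_\pm(t)-z_n=X(\pm\sqrt{C-\cosh t}),\qquad X(0)=0,\qquad
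X'(0)^2=2\nu_n/\sinh h_n .
\]
The Nevanlinna representation of $-1/X$ shows that $-1/X(s)+1/(X'(0)s)$ is
nondecreasing on $J$. So $1/X(s)-1/X(-s)\le2/(X'(0)s)$ for $s>0$. Since
$C-\cosh t\ge(C-1)(1-t^2/h_n^2)$, formula \eqref{mu} gives
$\mu_n\le h_n/(X'(0)\sqrt{C-1})$. This is the first estimate.

The Nevanlinna representation of $X$ shows that $X'$ is convex on $J$. So
$Y(s)=X'(s)+X'(-s)$ is nondecreasing for $s\ge0$. Let $c=e^{\tau/2}<C$. The
substitution $s=\sqrt{C-c}\,\sin\theta$ gives
\[
-\pa_\tau A_n^\tau=\frac1\pi\int_{g_n\cap\{|\Delta|>c\}}
\frac{|\Delta|\,dx}{\sqrt{\Delta^2-c^2}}
=\frac{\sqrt c}\pi\int_0^{\pi/2}\frac{D}{\sqrt{D+1}}\,
Y(\sqrt{C-c}\,\sin\theta)\,d\theta,
\]
where $D=(C/c)\cos^2\theta+\sin^2\theta$. The last integrand decreases with $c$.
Hence $-\pa_\tau A_n^\tau\le e^{\tau/4}m_n$, and we integrate in $\tau$.
\end{proof}

\section{The actions as functions of periodic heights}

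In this section and the next one, $h$ is positive and $N$-periodic. Sums run over
one period of indices, and integrals in $x$ without limits run over the $N$ gaps
of a period. We put $U=\sum V_n$ and $\bar A=\frac1N\sum A_n$. Inequalities
between vectors are meant coordinatewise.

The function $k-z$ is $\pi N$-periodic. By Lemma \ref{comb} ii) it has a limit at
$i\infty$, whose imaginary part is the mean value $\bar A/2$ of $v$. We translate
$z$ so that this limit is $i\bar A/2$. Then
\begin{equation}\label{trig}
\Delta(z)=e^{\bar A/2}\cos z+\sum_{0<l<N}d_l\,e^{i(2l/N-1)z},\qquad
d_{N-l}=\overline{d_l}.
\end{equation}
If all $b_n$ equal $b$, then $\Delta=e^{b/2}\cos z$, and so all $A_n$ equal $b$.
More generally, $e^{-\tau/2}\Delta$ belongs to the comb with parameters
$b_n-\tau$, as long as these are positive. Comparing leading coefficients, we get
\begin{equation}\label{sumA}
\sum A_n^\tau=\sum(A_n-\tau)\quad\text{for }0\le\tau\le\min b_n,\qquad
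\sum m_n=N .
\end{equation}

The letter $\delta$ denotes the derivative in a direction $\delta h\in\R^N$, at
fixed $z$. We associate with it
\[
p_j=2\nu_j\,\delta h_j,\qquad
r_p(z)=\sum_j\frac{p_j}N\cot\frac{z-z_j}N
=\lim_{L\to\infty}\sum_{|j|\le L}\frac{p_j}{z-z_j}.
\]
The first formula in the next lemma is the periodic form of the L\"owner type
equation of Kargaev and Korotyaev \cite{KK2}.

\begin{lemma}\label{loew}
The function $\Delta$ is real analytic in $h$, and $\delta k=-\frac12r_pk'$. Let
$f$ be a fixed function, smooth near $h_n$, with $f(v)\in L^1(g_n)$. Then
\begin{align}
\delta\int_{g_n}f(v)\,dx&=-\frac12\int_{g_n}r_p\,(f(v))'dx
&&\text{if $f$ is absolutely continuous, }f(0)=0,\label{var1}\\
\delta\int_{g_n}f(v)\,dx&=\frac12\int_{g_n}r_p'\,f(v)\,dx
&&\text{if }f(h_n)=0.\label{var2}
\end{align}
\end{lemma}

\begin{proof}
The functions \eqref{trig}, with an arbitrary real coefficient of $\cos z$, form
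a real space of dimension $N$. For $D$ in this space, $D/\Delta'$ is
$\pi N$-periodic and has opposite limits at $\pm i\infty$. Hence
$D/\Delta'=-\frac12r_p$ with $p_j=-2D(z_j)/\Delta''(z_j)$. In particular $D$ is
determined by the numbers $D(z_j)$, which are the variations of the critical
values of $\Delta$ in the direction $D$. All $\pm1$-points of $\Delta$ are real
and simple, and this persists under small perturbations. The inverse function
theorem and Lemma \ref{comb} i) now show that $h$ is an analytic local
coordinate. Finally, $\delta k/k'=\delta\Delta/\Delta'$.

Thus the points $x_\pm(t)$ move with velocity $r_p/2$. Split $f$ into a part
vanishing near $h_n$ and a smooth part vanishing near $0$. For the first part a
change of variables gives the right side of \eqref{var2}. For the second,
differentiation under the integral gives the right side of \eqref{var1}. In each
of the two cases, one integration by parts finishes the proof.
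\end{proof}

Let $v_n$ equal $v$ on $g_n+\pi N\Z$ and $0$ elsewhere. By \eqref{var1} and
periodicity,
\begin{equation}\label{M}
\delta A_n=\sum_jp_jM_{jn},\quad M_{jn}=\Lambda v_n(z_j),\qquad
\delta\,\frac2\pi\int f(v)\,dx=\sum_jp_j\Lambda(f(v))(z_j).
\end{equation}

\begin{lemma}\label{MP}
i) $M_{jn}<0$ for $j\ne n$, and $1\le M_{nn}\le\mu_n$. The matrix $P=M^{-1}$ has
positive entries and row sums $1$, and $P_{nn}\ge1/M_{nn}$.

ii) If $b_n=\max_jb_j$, then $A_n\ge b_n$. If $b_n=\min_jb_j$, then $A_n\le b_n$.

iii) The map $h\mapsto A$ is an analytic diffeomorphism of $(0,\infty)^N$, and
$\pa_nh_j=P_{nj}/(2\nu_j)>0$.
\end{lemma}

\begin{proof}
i) The signs and the bound by $\mu_n$ follow from the definition of $\Lambda$.
The row sums of $M$ are $1$ by \eqref{Lv}. Expanding $M^{-1}$ in a Neumann series
about the diagonal of $M$ gives the rest.

ii) Move all the other heights to $h_n$. By i), $A_n$ decreases in the first case
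and increases in the second. Its final value is $b_n$.

iii) The map is a local diffeomorphism with the stated derivatives, by \eqref{M}.
It is proper by ii) and \eqref{triv}. So it is a covering of a simply connected
set, and hence a diffeomorphism.
\end{proof}

From now on $A$ is the independent variable, and $\om_n=\pa_nU$. By \eqref{M},
the periodic sequence $\om$ satisfies the equations \eqref{sys} for all $j$. We
shall compare three functions of $\tau>0$:
\[
S(\tau)=\sum A_n^\tau,\qquad Q(\tau)=\sum(A_n-\tau m_n)_+,\qquad
R(\tau)=\sum(A_n-\tau)_+ .
\]

\begin{lemma}\label{SQR}
We have $S\le R$ and $Q\le R$. If $\tau$ differs from all $b_j$, then
\begin{equation}\label{dS}
0\le\pa_nS(\tau)\le1,\qquad\sum m_n\pa_nS(\tau)=-S'(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta A\ge0$. Then $p=P^T\delta A\ge0$, so $r_p'\le0$ on $\R$. The ratio
$f_\tau(t)/t$ is nondecreasing, because $f_\tau'\ge1\ge f_\tau/t$ where
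$f_\tau>0$. We apply \eqref{var2} to $f_\tau(t)-\lambda t$ and to
$\coth t-\lambda t$, where in each case $\lambda$ is chosen so that the function
vanishes at $h_n$. On $(0,h_n)$ the first function is nonpositive and the second
is positive. This gives
\[
\delta A_n^\tau\ge\frac{f_\tau(h_n)}{h_n}\,\delta A_n\ge0,\qquad
\delta m_n\le\frac{\coth h_n}{2h_n}\,\delta A_n\le\frac{m_n}{A_n}\,\delta A_n .
\]
Along an increasing segment each $b_j$ equals $\tau$ at most once. Hence
$S(\tau)$, $A_n/m_n$ and $Q(\tau)=\sum A_n(1-\tau m_n/A_n)_+$ are nondecreasing
in $A$. Now replace each $A_n$ by $\max\{A_n,\tau\}$, which does not change
$R(\tau)$. Comparison with the constant sequence $\tau$, for which $m_n=1$, shows
that the new sequence has $b_n\ge\tau$ and $A_n\ge\tau m_n$. By \eqref{sumA} it
has $S(\tau)=Q(\tau)=R(\tau)$. This proves the first assertion, and also
$\pa_nS\ge0$.

By \eqref{M}, $\pa_nS=\sum_jP_{nj}\Lambda f(z_j)$ with $f=f_\tau(v)$. So for the
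upper bound it suffices to show that $\Lambda f(z_j)\le1$. If $b_j<\tau$, then
$f(z_j)=0$ and $\Lambda f(z_j)\le0$. Let $b_j>\tau$. The function
$v^\tau=|\Im\arccos(e^{-\tau/2}\Delta)|$ is subharmonic and equals $f$ on $\R$,
and $v^\tau-y$ is bounded above in $\C_+$. Thus $v^\tau-y$ does not exceed the
Poisson integral of $f$. Near $z_j$ the function $v^\tau$ is harmonic and even in
$y$. Comparing the $y$-derivatives at $z_j$, we get $-1\le-\Lambda f(z_j)$.

The variation $\delta\Delta=\Delta/2$ has $\delta A_n=m_n$ and $\delta S=-S'$.
This is the identity in \eqref{dS}.
\end{proof}

Put $w(\tau)=2/(1-e^{-\tau})$, so that $\Phi''=\tau w$. For fixed $t>0$, the
substitution $e^\tau-1=\sinh^2t\,\sin^2\theta$ gives
\begin{equation}\label{sub}
f_\tau'(t)\,w(\tau)\,d\tau=\frac{4\,d\theta}{\sin\theta},\qquad0<\theta<\pi/2 .
\end{equation}

\begin{lemma}\label{rep}
We have
\begin{equation}\label{Urep}
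U=\int_0^\infty S\,\Phi''d\tau\le\int_0^{2\|h\|_\infty}R\,\Phi''d\tau
\le\sum\Phi(A_n),\qquad0\le\om_n\le\Phi'(\|A\|_\infty).
\end{equation}
If all $A_n$ equal $b$, then $V_n=\Phi(b)$ and $\om_n=\Phi'(b)$.
\end{lemma}

\begin{proof}
By \eqref{sub},
\[
\int_0^\infty f_\tau'(t)\Phi''(\tau)\,d\tau
=4\int_0^{\pi/2}\frac{\log(1+\sinh^2t\,\sin^2\theta)}{\sin\theta}\,d\theta=4t^2,
\]
since the $t$-derivative of the $\theta$-integral is
$2\int_0^1\tanh t\,(1-s^2\tanh^2t)^{-1}ds=2t$. So
$\int_0^\infty f_\tau(t)\Phi''d\tau=\frac43t^3$, which is the formula for $U$.
The function $S$ vanishes for $\tau\ge\max b_n$, and
$\max b_n\le\min\{2\|h\|_\infty,\|A\|_\infty\}$. The rest follows from Lemma
\ref{SQR} and \eqref{sumA}.
\end{proof}

\section{The frequencies of a periodic comb}

Let $\rho=P^TA>0$, $r=r_\rho$ and $e_j=\rho_j/\nu_j$. These correspond to the
variation $\delta A=A$. Define $G$ in $\C_+$ by
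\[
G'=(2k-2z+r)\,k' .
\]
The poles of $r$ are cancelled by the zeros of $k'$, and $G'(z_j)=-ie_j$. Since
$\sum\rho_j=\sum A_n$, we have $r(i\infty)=-i\bar A$. So $G'$ decays
exponentially at $i\infty$, and $G$ is periodic and bounded. On the bands $G'$ is
real. On $g_n$,
\begin{equation}\label{Ggap}
\Re G=c_n-v^2,\qquad(\Im G)'=(2\pi n-2x+r)\,v' ,
\end{equation}
with a constant $c_n$. By \eqref{var1} the increment of $\Im G$ over $g_n$ is
$\pi A_n-\pi A_n=0$. We can therefore normalize $G$ so that it is real on all
bands and $\Re G(i\infty)=0$.

Formula \eqref{hess} below is a residue formula of Rauch type. Such formulas are
familiar from Whitham theory \cite{Kr}. For a decomposition of the KdV Hessian at
finite-gap actions, see \cite{Hu}.

\begin{lemma}\label{form}
We have $\om_n=4c_n$, and
\begin{gather}
\frac{\pa\om_n}{\pa h_j}=4e_jP_{nj}>0,\qquad
\pa_m\om_n=2\sum_j\frac{e_j}{\nu_j}P_{mj}P_{nj}>0,\label{hess}\\
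\sum\om_n=\int_0^\infty\Big(\sum A_n\pa_nS(\tau)-S(\tau)\Big)w(\tau)\,d\tau .
\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
Any variation $\delta k$ is real on the bands, equals $i\delta v$ on the gaps,
has integrable singularities at their ends, and is imaginary at $i\infty$. The
integral of $G\,\delta k$ over a period is $\pi N$ times its value at $i\infty$,
so it is real. This means that $\sum\int_{g_n}(c_n-v^2)\delta v\,dx=0$, that is,
$\delta U=4\sum c_n\delta A_n$.

Let $G_j$ be the derivative of $G$ with respect to $h_j$ at fixed $k$. It is real
on the bands and imaginary at $i\infty$, and its real part on $g_n$ is
$\pa c_n/\pa h_j$. It is bounded near the ends of the gaps, where $k$ is a local
coordinate. By Lemma \ref{loew}, the derivative of $z$ at fixed $k$ is
$\frac{\nu_j}N\cot\frac{z-z_j}N$. So the only pole of $G_j$ in a period is $z_j$,
with residue $-i\nu_je_j$. We integrate $G_j\,\delta k$ over a period, passing
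above $z_j$. The result is again real, and its imaginary part is
\[
\frac\pi2\sum_n\frac{\pa c_n}{\pa h_j}\,\delta A_n-\pi\nu_je_j\,\delta h_j=0 .
\]
With Lemma \ref{MP} iii) this gives \eqref{hess}.

Next we integrate $G\cot k\,dk$ over one period of the boundary of $K(h)$,
avoiding each point $\pi n$ by two small quarter circles. This integral is real
as well. Since $\Im G=O(v)$ at the ends of the gaps, we obtain
\begin{equation}\label{sumc}
\pi\sum c_n=\int\Im G\,\coth v\;v'dx=-\int(\Im G)'\log\sinh v\,dx .
\end{equation}
On the other hand, \eqref{var1}, \eqref{Ggap} and an integration by parts give
\[
\sum A_n\pa_nS(\tau)-S(\tau)=-\frac1\pi\int(\Im G)'f_\tau'(v)\,dx .
\]
We multiply this by $w(\tau)$ and integrate over $\tau>\log(1+\eta^2)$, where
$0<\eta<1$. By \eqref{sub}, and because $\int(\Im G)'dx=0$, the result is
\[
-\frac4\pi\int(\Im G)'\Big(\ach^+\frac{\sinh v}\eta+\log\frac\eta2\Big)dx .
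\]
As $\eta\to0$, the bracket tends to $\log\sinh v$ and is dominated by
$|\log\sinh v|+\log2$. So \eqref{trace} follows from \eqref{sumc}.
\end{proof}

\begin{lemma}\label{diag}
i) We have $e_n\ge h_n$. Consequently
\begin{equation}\label{diag1}
\min\Big\{\pa_n\om_n,\ \frac{\pa\om_n/\pa h_n}{\pa A_n/\pa h_n}\Big\}
\ge\frac{2h_n}{\nu_n\mu_n^2}\ge\frac{4\tanh(h_n/2)}{h_n}.
\end{equation}

ii) If $\|A\|_\infty\le a$, then $\sum_m\pa_m\om_n\le C_a$, where $C_a$ depends
only on $a$.
\end{lemma}

\begin{proof}
i) Near $\overline{g_n}$ put $\kappa=k-\pi n$, and define $\gamma$ by
\[
G=c_n+\kappa^2+2\kappa\,(\gamma-z+\pi n).
\]
Near an end of the gap, $z$ is an even function of $\kappa$ and
$G-c_n-\kappa^2$ is an odd one. Hence $\gamma(z)$ is real analytic on the closed
gap, and $\gamma=r/2$ at its ends. Moreover $\Im G=2v(\gamma-x+\pi n)$, so
$e_n=2h_n(1-\gamma'(z_n))$. It suffices to show that the maximum $\theta$ of
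$\gamma'$ over all closed gaps is at most $\frac12$.

Suppose that $\theta>\frac12$. By periodicity it is attained at some
$x_0\in\overline{g_n}$. Put $\lambda(z)=\gamma(x_0)+\theta(z-x_0)$. As $r$
decreases on each band, $\lambda-\gamma$ is nondecreasing on the union of the
gaps. Consider
\[
E=(k-z)^2-G+2\lambda\,(k-z).
\]
It is real on the bands, and $\Im E=2v(\lambda-\gamma)$ on the gaps. Near $x_0$,
\[
E=(\pi n-z)^2+2\lambda(z)(\pi n-z)-c_n+2\kappa\,(\lambda-\gamma).
\]
The last term is $o(|z-x_0|^2)$, because $\gamma''(x_0)=0$ if $x_0\in g_n$, and
$\kappa(x_0)=0$ otherwise. So $E_1=(E-E(x_0))/(z-x_0)$ is bounded and analytic in
$\C_+$, and $\Im E_1\ge0$ on $\R$. Hence $\Im E_1\ge0$ in $\C_+$. But
$\Im E_1(x_0+iy)=(1-2\theta)y+o(y)$, which is a contradiction.

Now \eqref{diag1} follows from \eqref{hess}, \eqref{M}, Lemma \ref{MP} i) and
\eqref{loc1}.

ii) All implied constants will depend only on $a$. By Lemma \ref{MP} ii) and
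Bernstein's inequality, $\Delta$, $\Delta'$ and $\Delta''$ are bounded by
$e^{a/2}$ on $\R$. So $h_j\lesssim1$, the bands have length $\gtrsim1$, and
$\nu_j\gtrsim h_j$. By Taylor's formula $|g_j|\gtrsim h_j$, whence $m_j\gtrsim1$.
Also $\nu_j\lesssim h_j$, by \eqref{loc1}. The variation $\delta\Delta=\Delta/2$
shows that $\sum_nm_nP_{nj}=\nu_j\coth h_j$. Hence $\sum_nP_{nj}\lesssim1$ and
$\rho_j\lesssim1$. The equation $M^T\rho=A$ now gives
\[
\rho_j\le A_j+\sum_{l\in\Z,\ l\ne j}\frac{\rho_l}\pi
\int_{g_j}\frac{v\,dx}{(x-z_l)^2}\lesssim A_j\lesssim h_j^2\lesssim\nu_j^2 .
\]
Thus $e_j/\nu_j\lesssim1$, and we sum \eqref{hess} over $m$.
\end{proof}

In the next two lemmas $b>0$ is fixed and $\sigma=2e^{-b/4}$.

\begin{lemma}\label{up}
If all $b_j\ge b$, then
\begin{equation}\label{up1}
\sum\big(\om_n-\Phi'(b)\big)\le
\sum\Big((A_n^2-b^2)_++\sigma(A_n-b)_+-2(b-A_n)_+\Big).
\end{equation}
\end{lemma}

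\begin{proof}
Put $\varepsilon(\tau)=4(e^{\tau/4}-1)-\tau$. We first check that
\begin{equation}\label{elem}
\Phi''+\varepsilon\tau|w'|
=2\tau+\frac{2\tau}{e^\tau-1}\Big(1+\frac{\varepsilon}{1-e^{-\tau}}\Big)
\le2\tau+2e^{-\tau/4}.
\end{equation}
Let $t=e^{\tau/4}\ge1$. From $\sinh(\tau/2)\ge(\tau/2)\cosh(\tau/4)$ we get
$\tau/(e^\tau-1)\le2/(t^3+t)$. So it suffices to show that
$\varepsilon\le\frac12(t^2-1)(1-t^{-4})$. Both sides vanish at $t=1$. The
derivative of the right side minus the left side is
$t^{-5}\big(t^4(2-t)^2+t^2-2\big)$. This is nonnegative for $t\ge\sqrt2$. It is
also nonnegative for $t\le\sqrt2$, where
$t^2(2-t)=1+(t-1)(1+t-t^2)\ge1$. This proves \eqref{elem}.

For $\tau<b$ the bracket in \eqref{trace} equals $N\tau$, by \eqref{sumA}. This
range contributes $N\Phi'(b)$. For $\tau>b$ we use \eqref{dS}:
\[
\sum A_n\pa_nS=-\tau S'+\sum(A_n-\tau m_n)\pa_nS\le-\tau S'+Q .
\]
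Let $T$ be the left side of \eqref{up1}. Since $w-\Phi'''=\tau|w'|$, an
integration by parts gives
\begin{align*}
T&\le\int_b^\infty\big(-S'\Phi''+(Q-S)w\big)d\tau\\
&=\big(S(b)-Q(b)\big)\Phi''(b)
+\int_b^\infty\big(-Q'\Phi''+(Q-S)\tau|w'|\big)d\tau .
\end{align*}
By \eqref{loc1}, $A_n-\tau m_n\le A_n^\tau+\varepsilon m_n$. Summing over the $n$
with $A_n>\tau m_n$, we get $Q-S\le-\varepsilon Q'$. By \eqref{elem}, the last
integral is therefore at most $-\int_b^\infty(2\tau+\sigma)Q'd\tau$. Hence
\[
T\le S(b)\Phi''(b)+\big(2b+\sigma-\Phi''(b)\big)Q(b)+2\int_b^\infty Q\,d\tau .
\]
The coefficient of $Q(b)$ is nonnegative by \eqref{elem}, so we may replace $Q$
by $R$. Finally, $S(b)=R(b)-\sum(b-A_n)_+$ by \eqref{sumA}, $\Phi''(b)\ge2$, and
$2bR(b)+2\int_b^\infty R\,d\tau=\sum(A_n^2-b^2)_+$.
\end{proof}

\begin{lemma}\label{low}
If all $b_j\ge b$, then $\om_n\ge\Phi'(b)+\sigma(A_n-b)_+$ for every $n$.
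\end{lemma}

\begin{proof}
We may take $n=0$. Regard $h$ as $L$-periodic, where $L$ is a large multiple of
$N$. This changes neither $G$ nor $\om$. Lower all $b_j$ with $j\notin L\Z$ to
$b$. Then $\om_0$ decreases and $A_0$ increases. The new comb is a member of the
family
\[
\Delta(z)=c\,T_L\big(\cosh(\theta/L)\cos(z/L)\big),\qquad c=e^{b/2},\qquad
\cosh h_0=c\cosh\theta,
\]
where $T_L$ is the Chebyshev polynomial. Its parameter $\theta=\theta_1\ge0$ does
not depend on $L$. At $\theta=0$ we have $A_0=b$ and $\om_0=\Phi'(b)$, and $A_0$
increases with $\theta$. By \eqref{diag1} it is enough to show that
\begin{equation}\label{goal}
h_0/(\nu_0\mu_0^2)\ge e^{-b/4}-o(1)\qquad
\text{as }L\to\infty,\text{ uniformly in }0<\theta\le\theta_1 .
\end{equation}

Let $g_0=(-d,d)$, and define $\xi\in(0,\pi/2)$ by $\cos\xi=1/c$. Then
$\cosh(\theta/L)\cos(d/L)=\cos(\xi/L)$, so $d^2\to\theta^2+\xi^2$ uniformly. The
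bracket in \eqref{Y} is even and convex on $g_0$. Hence
$v(x)\ge h_0\sqrt{1-x^2/d^2}$, and \eqref{mu} gives $\mu_0\le h_0/d$. Moreover
\[
|\Delta''(0)|=\frac{c\sinh\theta}{L\tanh(\theta/L)}\ge\frac{c\sinh\theta}\theta,
\qquad\text{so that}\qquad
\frac{h_0}{\nu_0\mu_0^2}\ge\frac{d^2\tanh\theta}{\theta\,h_0\tanh h_0}.
\]
The derivative of $t\tanh t$ with respect to $2\log\cosh t$ is
$\frac12+t/\sinh2t$, which decreases. Therefore
\[
h_0\tanh h_0\le\theta\tanh\theta+b\Big(\frac12+\frac\theta{\sinh2\theta}\Big)
\le\theta\tanh\theta+b\Big(\frac\theta4+\frac1\theta\Big)\tanh\theta .
\]
Here we used $\theta\coth\theta\le1+\theta^2/2$ and $\theta\le\sinh\theta$. We
have $1+b/4\le e^{b/4}$ and
$b\le4\sinh(b/4)=2e^{b/4}(1-\cos\xi)\le e^{b/4}\xi^2$. So the right side is at
most $e^{b/4}(\theta^2+\xi^2)\theta^{-1}\tanh\theta$. This proves \eqref{goal}.
\end{proof}

\section{Proof of the main theorems}

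\begin{lemma}\label{per}
For positive $N$-periodic $A$ and $b>0$, with sums over a period,
\begin{equation}\label{per1}
\sum(\om_n-2A_n-b^2)_+\le\sum(A_n^2-b^2)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Consider the $N$-periodic sequences $B\ge A$ with $b_j(B)\ge b$ for all $j$. They
form a closed set, which contains the large constants. Let $B$ minimize
$\sum B_n$ on this set. Then for each $n$ either $B_n=A_n$ or $b_n(B)=b$.
Otherwise we could lower the $n$-th height slightly. By \eqref{M} and \eqref{Lv}
this would increase the other actions and decrease the sum.

If $b_n(B)=b$, then $A_n\le B_n\le b$ by Lemma \ref{MP} ii). So
$(B_n^2-b^2)_+=(A_n^2-b^2)_+$ for all $n$. Put
\[
D_n=\om_n(B)-\Phi'(b)-\sigma(B_n-b)_++2(b-B_n)_+ .
\]
By Lemmas \ref{low} and \ref{up}, $D_n\ge0$ and $\sum D_n\le\sum(A_n^2-b^2)_+$.
It remains to prove that
\begin{equation}\label{Dn}
\om_n(A)-2A_n-b^2\le D_n .
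\end{equation}

Let $\cosh t=e^{b/2}$, $t>0$, and $\alpha=4t^{-1}\tanh(t/2)\le2$. Since
$\tau/(e^\tau-1)\le e^{-\tau/2}$ and $t\tanh t\le b$, we have
\begin{equation}\label{kap}
\Phi'(b)-b^2\le4(1-e^{-b/2})=4\tanh(t/2)\tanh t\le\alpha b .
\end{equation}
Suppose that $B_n=A_n$. By \eqref{kap} and $\sigma\le2$,
$D_n+b^2\ge\om_n(B)-2B_n$. This gives \eqref{Dn}, because $\om_n(B)\ge\om_n(A)$.

Suppose that $b_n(B)=b$. On the segment from $A$ to $B$ we have $h_n\le t$, so
$\pa_n\om_n\ge\alpha$ by \eqref{diag1}. The other derivatives of $\om_n$ are
positive. Hence $\om_n(B)-\om_n(A)\ge\alpha(B_n-A_n)$, and
\[
\om_n(A)-2A_n\le\om_n(B)-\alpha B_n\le\om_n(B)-\alpha b+2(b-B_n)\le D_n+b^2
\]
by \eqref{kap}. This is \eqref{Dn} again.
\end{proof}

\begin{lemma}\label{lim}
Let $h$ be positive on a finite set $I$ and zero elsewhere. For large $N$, let
$h^N$ be the $N$-periodic sequence equal to $h$ on $I$ and to $1/N$ outside
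$I+N\Z$. Then $A_n^N\to A_n$, $V_n^N\to V_n$ and $\om_n^N\to\om_n$ for $n\in I$.
The sum of the other actions in a period tends to $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{conv} and \eqref{triv}, only the frequencies need attention. They
are uniformly bounded by \eqref{Urep}. Take a subsequence along which they
converge for $n\in I$. The functions $v^N$ are uniformly bounded on $\R$. They
converge to $v$ locally uniformly, and with all derivatives near each $z_j$,
$j\in I$. By dominated convergence we can pass to the limit in the periodic
equations \eqref{sys} for $j\in I$. So the limits solve the system of Lemma
\ref{fin}, and they equal $\om_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{hess} and Lemma \ref{diag} ii), positive $N$-periodic sequences $A,B$
bounded by $a$ satisfy
\begin{equation}\label{lip}
\om_n(A)-\om_n(B)\le C_a\sup_m(A_m-B_m)_+ .
\end{equation}
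Lemma \ref{lim} carries \eqref{lip} (with $C_{a+1}$, say), \eqref{per1}, the
upper bounds for $U$ in \eqref{Urep} and the monotonicity of $\om_n$ in the
heights over to the interior of every octant $[0,\infty)^I$, for $n\in I$. By
Lemma \ref{fin} they hold on the closed octant. As $I$ is arbitrary, they hold
for all finitely supported sequences and all $n\in\Z$.

By \eqref{lip}, the Hessian of $U$ on each octant has nonnegative entries, and
its row sums are bounded in terms of $\|A\|_\infty$ alone. It is symmetric, so
its norm in $\ell^2$ obeys the same bound. Thus for finitely supported $A,B$
bounded by $a$,
\[
\|\om(A)-\om(B)\|_2\le C\|A-B\|_2,\qquad
|U(B)-U(A)-\langle\om(A),B-A\rangle|\le C\|A-B\|_2^2,
\]
where $C$ depends only on $a$. So $U$ and $\om$ extend continuously to
$\ell^2_+$, with the same inequalities, and $\om$ is the gradient of $U$. On
$\ell^1_+$ the extension agrees with \eqref{AV}, by Lemma \ref{fin}. Monotonicity
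persists, and so does \eqref{per1}, by truncation and Fatou's lemma.

Replacing all actions except $A_n$ by $0$, we get $\om_n(A)\ge2A_n$. Inequality
\eqref{per1} holds also for $b=0$, by monotone convergence. Every admissible $F$
is an integral of the functions $(t-b^2)_+$, $b\ge0$, against a positive measure.
This gives \eqref{maj} and \eqref{lp}.

For the optimality, let $\one_L$ be the indicator of $\{1,\dots,L\}$. We claim
that
\begin{equation}\label{block}
\lim_{L\to\infty}U(a\one_L)/L=\Phi(a),\qquad a>0 .
\end{equation}
Let $B$ be the actions of the comb with $(b_n)=a\one_L$. Apply Lemma \ref{conv}
to its shifts, and use Lemma \ref{rep}. We get $B_n\to a$ and $V_n\to\Phi(a)$ as
$\min\{n,L-n\}\to\infty$. All $B_n$ and $V_n$ are bounded, by \eqref{triv}. So
$U(B)/L\to\Phi(a)$ and $\|B-a\one_L\|_1=o(L)$. Since $\|\om\|_\infty$ is bounded
in terms of $\|A\|_\infty$, \eqref{block} follows.

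Suppose that $\|\om(A)-2A\|_p\le C\|A\|_\infty\|A\|_p$ for all $A$. Integration
along $t\one_L$ and H\"older's inequality give $U(a\one_L)\le L(a^2+Ca^3/3)$.
Then $a^3/3\le\Phi(a)\le a^2+Ca^3/3$ for all $a$, so $C\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By continuity we may assume that $A$ is finitely supported. The lower bound in
\eqref{U1} follows from $\om\ge2A$, and the upper bounds from \eqref{Urep}.
Formula \eqref{block} and $\Phi(a)\ge a^3/3$ show that $\Phi$ and $\frac13$ are
optimal.

We prove \eqref{U2}. Let $s=\|A\|_2$ and $\eta=\|h\|_\infty$. If $s\le27$, then
\eqref{U2} follows from \eqref{U1}. Let $s>27$. For all $a,\beta\ge0$ we have
$\int_0^\beta2\tau(a-\tau)_+d\tau\le\frac38\beta a^2$. So \eqref{Urep} and
$\Phi''\le2+2\tau$ give $U\le s^2+\frac34\eta s^2$. It remains to show that
$\eta\le\frac43s^{2/3}$.

After a shift, $h_0=\eta$. We first compute the frequencies $\om_j^0$ of the comb
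with this single tooth. Here $v=\sqrt{\eta^2-x^2}$ and $\om_0^0=2\eta^2$. For
$j\ne0$ put $d=\pi|j|$ and $\zeta=|z_j|=\sqrt{d^2+\eta^2}$. Then
$-\Lambda v(z_j)=\zeta/d-1$ and $-\Lambda(v^3)(z_j)=\frac32(\zeta-d)^2$. Take
$I=\{0,j\}$ and let $h_j\to0$ in the $j$-th equation \eqref{sys}. Using
\eqref{Lv} and $0\le\Lambda(v^3\one_{g_j})(z_j)\le3h_j^2\mu_j$, we obtain
\[
\om_j^0\,\zeta/d=2\eta^2(\zeta/d-1)-2(\zeta-d)^2,\qquad\text{that is,}\qquad
\om_j^0=2\big(\sqrt{d^2+\eta^2}-d\big)^2 .
\]
The last formula also holds for $j=0$, and it is convex in $d\ge0$. By
monotonicity in the heights, $\om_j(A)\ge\om_j^0$.

Suppose that $\eta>\frac43s^{2/3}$, so that $\eta>12$. By convexity,
\begin{align*}
\sum_j(\om_j-2)_+&\ge\frac2\pi\int_0^\infty
\Big(2\big(\sqrt{t^2+\eta^2}-t\big)^2-2\Big)_+dt\\
&=\frac2\pi\Big(\frac43\eta^3-2\eta^2+\frac23\Big)
\ge\frac7{3\pi}\eta^3>\frac32s^2 .
\end{align*}
But $(\om_j-2)_+\le(\om_j-2A_j)+\frac12A_j^2$, so the left side is at most
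$\frac32s^2$, by \eqref{lp} with $p=1$. This contradiction proves \eqref{U2}.

Finally, let $A=L\one_L$. Then $\|A\|_2^{8/3}=L^4$, and $\|h\|_\infty\le L$ by
Lemma \ref{fin}. Let $\Gamma$ be the union of $[\pi,\pi L]$ and the cuts
$[\pi n-ih_n,\pi n+ih_n]$, $1\le n\le L$. The function $k(z)=z+O(1)$ maps the
exterior of $[z_1^-,z_L^+]$ onto the exterior of $\Gamma$, and $\Gamma$ lies in a
disc of radius $2L$. Comparing logarithmic capacities, we get
$z_L^+-z_1^-\le8L$. Since $\int_\R v\,dx=\pi L^2/2$, H\"older's inequality gives
\[
U(A)\ge\frac8{3\pi}\,\frac{(\pi L^2/2)^3}{(8L)^2}
=\frac{\pi^2}{192}\,\|A\|_2^{8/3}.
\]
So the exponent $\frac83$ cannot be lowered.
\end{proof}

\end{document}
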